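\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fz}{\mathfrak{z}}
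\newcommand{\rbar}{\overline{r}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\ebar}{\overline{\varepsilon}}
\newcommand{\Rloc}{R_{\mathrm{loc}}}
\newcommand{\tld}[1]{\widetilde{#1}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\{}#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\Nrd}{Nrd}

\title[Multiplicities without the Taylor--Wiles hypothesis]{Multiplicities at full congruence level without the Taylor--Wiles hypothesis}
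\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a totally real field and let $\rbar:G_F\to\GL_2(\ovl{\F}_p)$ be a semisimple modular Galois representation which is generic above $p$.
We compute the $\rbar$-eigenspace in the mod $p$ cohomology of Shimura curves and Shimura sets with full congruence level at $p$, without assuming the Taylor--Wiles hypothesis.
For every irreducible $\rbar$ it is a sum of copies of the representation $D_0$ of Breuil and Pa\v{s}k\={u}nas, and multiplicity one holds at minimal level.
For reducible $\rbar$ which is not scalar on $G_{F(\zeta_p)}$, we determine it at minimal level in terms of two Selmer groups.
The Serre weights of $\rbar$ then occur with multiplicities given by symmetric powers of these groups, and multiplicity one fails whenever $F\neq\Q$.
\end{abstract}

\maketitle

\section{Introduction}

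Fix a prime $p\geq 7$, a totally real field $F$ of degree $d$, and a quaternion division algebra $D$ over $F$ which splits at no more than one infinite place.
Let $\rbar:G_F\to\GL_2(\F)$ be continuous, semisimple and totally odd, with Hecke eigensystem $\fm$.
Let $\cP$ be a nonempty set of places $v|p$ at which $F$ is unramified, $D$ is split, and $\rhobar_v=\rbar|_{G_{F_v}}$ is generic.
Consider the mod $p$ cohomology of the Shimura curves or Shimura sets of $D$, with infinite level at $\cP$ and fixed level elsewhere.
Its $\fm$-torsion is a smooth representation $\pi$ of $\prod_{v\in\cP}\GL_2(F_v)$ (see \S\ref{subsec:forms}).
We study the invariants $\pi^{K(1)}$ under the first principal congruence subgroup, as a representation of $\Gamma=\prod_{v\in\cP}\GL_2(k_v)$.

Le \cite{Le}, following \cite{EGS,HW,LMS}, proved that at one place $v$ and at minimal level these invariants form the representation $D_0(\rhobar_v)$ of \cite{BP}, once the Galois action is factored out.
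The later papers \cite{BHHMS,HW2,DLH} treat larger pieces of $\pi$, some nonminimal levels, and algebras ramified at $v$.
All of these results assume the \emph{Taylor--Wiles hypothesis} that $\rbar|_{G_{F(\zeta_p)}}$ is absolutely irreducible.
It fails when $\rbar$ is induced from the quadratic subextension of $F(\zeta_p)/F$, and when $\rbar$ is reducible.
In the first case the conclusion survives.

\begin{thm}[Theorems \ref{thm:anylevel} and \ref{thm:dihedral}]\label{intro:irred}
Let $\rbar$ be irreducible.
\begin{enumerate}
\item For every level away from $\cP$, the representation $\pi^{K(1)}$ is a direct sum of copies of $\bigotimes_{v\in\cP}D_0(\rhobar_v)$.
\item Suppose that the Taylor--Wiles hypothesis fails, that the level is minimal, and that $\pi\neq0$. After factoring out the Galois action, there is exactly one copy.
\end{enumerate}
\end{thm}

Our main result concerns the reducible case, where the answer is different.
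Let $\rbar=\chi_1\oplus\chi_2$ and $\chi=\chi_1/\chi_2$.
At minimal level (Definition \ref{def:min}), $\cP$ consists of all places above $p$, and the finite places ramified in $D$ are divided into two sets $\Sigma_\pm$, of sizes $s_\pm$, at which $\chi^{\pm1}$ is cyclotomic.
Let $\Sel_\pm\subset H^1(F,\chi^{\pm1})$ be the space of classes unramified outside $p$ and $\Sigma_\pm$.
Form the graded ring
\[
\sA=\Sym(\Sel_+^*\oplus\Sel_-^*)/(\Sel_+^*\cdot\Sel_-^*),\qquad \sA_{\pm k}=\Sym^k\Sel_\pm^*\quad(k\geq0).
\]
The Serre weights $\sigma_J$ of $\rbar$ are indexed by the subsets $J$ of a set with $d$ elements.
From $\sA$ and the restriction maps to the places above $p$ we construct a representation $D_\kappa(\rbar)$ of $\Gamma$ for each $\kappa\in\Z$ (Definition \ref{def:Dkappa}).

\begin{thm}[Theorem \ref{thm:eis}]\label{intro:red}
Let $\rbar=\chi_1\oplus\chi_2$, where $\chi$ is not a power of the cyclotomic character.
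Suppose that the level is minimal and that $\pi\neq0$.
Then
\[
\pi^{K(1)}\cong\bigoplus_{|2\kappa-(d+s_--s_+)|\leq1}D_\kappa(\rbar),\qquad [D_\kappa(\rbar):\sigma_J]=\dim\sA_{\kappa-\#J}.
\]
The sum has one term if $D$ is definite. Otherwise it has two, which are the eigenspaces of complex conjugation.
\end{thm}

\noindent Nothing is assumed about the size of the Selmer groups, and the theorem also determines the socle of $\pi^{K(1)}$ (Remark \ref{rmk:socle}).
Since $\dim\Sel_\pm\geq d$, no summand is multiplicity free if $d>1$.
A formula of this kind is suggested by the conjectures of \cite[\S9]{EGH} and \cite{Zhu}; for modular curves see \cite{JNWE}.
We do not treat the case where $\chi$ is a power of the cyclotomic character, in which no Taylor--Wiles primes exist.

The proof of Theorem \ref{intro:irred}(1) does not patch the given cohomology.
We combine the local results of \cite{Le} with a variant of the argument of \cite[\S8]{EGS}, and find that exactness and classical local-global compatibility suffice.

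For the other results we kill the remaining part of the dual Selmer group with primes of norm $-1$ modulo $p$.
Such primes were used with Steinberg types by Thorne \cite{Th}, and the Selmer group arguments go back to Ramakrishna \cite{Ra}.
We place at these primes a family of cuspidal types, which supplies the flatness needed for Brochard's freeness criterion \cite{Br}.
When $\rbar$ is reducible, its deformation rings are graded (cf.~\cite{WE}), and only the degree zero part acts on automorphic forms.
After patching, this part is a cone over a product of two projective spaces.
We identify the patched modules by self-duality and a class group computation, an idea due to Manning \cite{Ma}, together with a Lefschetz argument in the style of \cite{SGA2}.
The auxiliary primes are then removed by passing to Steinberg quotients.
Patching for reducible $\rbar$ was introduced by Skinner and Wiles \cite{SW}, and a new version is given by Dotto and Thorne \cite{DT}.
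Those papers prove modularity theorems, which we do not use.

The paper is organized as follows.
In \S\ref{sec:proj} we evaluate exact functors on projective envelopes.
Graded deformation rings and the commutative algebra are in \S\ref{sec:graded}, and the auxiliary primes in \S\ref{sec:aux}.
In \S\ref{sec:patch} we compute the patched modules for reducible $\rbar$, and in \S\ref{sec:global} we prove the theorems above.

\subsection{Notation}

The finite field $\F$ is sufficiently large, $\cO=W(\F)$, and $E=\cO[1/p]$.
Irreducible means absolutely irreducible.
A star denotes the $\F$-linear dual, and a tilde on a character its Teichm\"uller lift.
Let $\varepsilon$ be the cyclotomic character and $\psi$ the Teichm\"uller lift of $\ebar^{-1}\det\rbar$.
All lifts have determinant $\psi\varepsilon$, and all coefficient modules have central character $\psi$.
Inertial types $\tau$, the representations $\sigma(\tau)$, and Serre weights are normalized as in \cite{Le}.
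We fix a complex conjugation $c\in G_F$.
The norm of a finite place $q$ is $\mathbf{N}q$, and $\phi_q$ is a lift of arithmetic Frobenius.

Let $F_v/\Q_p$ be unramified of degree $f$.
We call $\rhobar_v$ \emph{generic} if, up to twist, its semisimplification restricts on inertia to $\omega_f^h\oplus1$ or to $\omega_{2f}^h\oplus\omega_{2f}^{p^fh}$, where $h=\sum_{i=0}^{f-1}h_ip^i$ and $2<h_i<p-3$.
This is the condition on $\mu_{\rhobar}$ in \cite[Definition 4.1]{Le}.

\section{Projective envelopes and exact functors}\label{sec:proj}

Let $\cJ$ be the set of embeddings $k_v\to\F$ for $v\in\cP$, and let $W$ be the set of tensor products of Serre weights of the $\rhobar_v$.
Let $\Rloc$ be the completed tensor product of the lifting rings of the $\rhobar_v$.
For a tame type $\tau=(\tau_v)_v$, let $I_\tau\subset\Rloc$ be the ideal of the potentially Barsotti--Tate quotient of type $\tau$.
The results recalled below are stated in the literature for one place, and extend to $\cP$ by taking tensor products.

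\begin{prop}[{\cite[\S3.5, \S\S5.1--5.2, Theorems 7.1.1 and 7.2.1]{EGS}}]\label{prop:egs}
There are a subset $\cJ_0\subset\cJ$, a labelling $W=\{\sigma_J\}_{J\subset\cJ_0}$, and a tame type $\tau_0$ with $W\subset\JH(\ovl\sigma(\tau_0))$, with the following properties.
If all $\rhobar_v$ are semisimple, then $\cJ_0=\cJ$ and $W=\JH(\ovl\sigma(\tau_0))$.
\begin{enumerate}
\item The ring $\Rloc/I_{\tau_0}$ is a power series ring over $\cO[\![(X_j,Y_j)_{j\in\cJ_0}]\!]/(X_jY_j-p)_j$. Put
\[
\fp_J=(I_{\tau_0},\,p,\,(X_j)_{j\notin J},\,(Y_j)_{j\in J}).
\]
Then $\Rloc/\fp_J$ is the special fiber of the Fontaine--Laffaille lifting ring of weight $\sigma_J$.
For every tame type $\tau$, the ideal $(I_\tau,p)$ is the intersection of the $\fp_J$ with $\sigma_J\in\JH(\ovl\sigma(\tau))$.
\item Every Serre weight $\sigma$ lies in $\JH(\ovl\sigma(\tau))$ for some tame type $\tau$ with $\JH(\ovl\sigma(\tau))\cap W\subset\{\sigma\}$.
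\item There are lattices $L_J\subset\sigma(\tau_0)$ with cosocle $\sigma_J$ such that $\Hom_\Gamma(L_{J'},L_J)$ is generated by $p^{\#(J\setminus J')}$.
For $j\notin J$, the weight $\sigma_{J'}$ occurs in $L_J/L_{J\cup\{j\}}$ if and only if $j\notin J'$, and in $L_{J\cup\{j\}}/pL_J$ if and only if $j\in J'$.
\end{enumerate}
\end{prop}

Let $\tld P_J$ be the projective $\cO[\Gamma]$-envelope of $\sigma_J$.
Fix $J$, and recall the following from \cite[Propositions 2.1, 2.2 and 2.4]{Le}.
Let $\Omega=\{\pm\omega_j\}_{j\in\cJ}$, where the $\omega_j$ are a basis of $\Z^{\cJ}$.
To $A\subset\Omega$ is attached a Serre weight $\sigma[A]$, with $\sigma[\emptyset]=\sigma_J$.
Two subsets give the same weight exactly when they have the same sum.
For $I\subset\Omega$, let $P^I$ be the largest quotient of $\tld P_J/p$ with no constituent $\sigma[\{\omega\}]$ for $\omega\in I$.
Its constituents are the $\sigma[A]$ with $A\cap I=\emptyset$.

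If $I$ contains no pair $\pm\omega_j$, then $P^I$ is the reduction of a torsion-free quotient $\tld P^I$ of $\tld P_J$.
For maximal such $I$, this is a lattice in a tame type $\sigma(\tau_I)$.
If $\pm\omega_j\notin I$, there is an exact sequence
\begin{equation}\label{eqn:glue}
0\to\tld P^I\to\tld P^{I\cup\{\omega_j\}}\oplus\tld P^{I\cup\{-\omega_j\}}\to P^{I\cup\{\pm\omega_j\}}\to0.
\end{equation}
We choose the signs and the numbering so that $L_J\cong\tld P^{\{-\omega_j\}_{j\in\cJ}}$ and $\sigma[\{\omega_j\}_{j\in J'}]=\sigma_{J\triangle J'}$ for $J'\subset\cJ_0$.

\begin{lemma}\label{lemma:ej}
For each $j\in\cJ$ there is an element $e_j$ of the maximal ideal of $\Rloc$ such that, for every maximal $I$ as above, $e_j\equiv p$ modulo $I_{\tau_I}$ if $\omega_j\in I$, and $e_j\in I_{\tau_I}$ if $-\omega_j\in I$.
\end{lemma}
\begin{proof}
This concerns a single place $v$.
If $\rhobar_v$ is reducible, it is read off from \cite[Lemma 3.5 and Theorem 3.6]{Le}: in the notation used there, take one of $Y_i$, $X_iY_i$, $p-Y_i$, $p-X_iY_i$.

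If $\rhobar_v$ is irreducible, choose a minimal patching functor $M_\infty$ for it, over a power series ring $R_\infty$ over its lifting ring (\cite[Appendix A]{GK} and \cite[\S6.5]{EGS}).
The module $M_\infty(\tld P_J)$ is cyclic by \cite{HW,LMS}.
By (\ref{eqn:glue}), $\tld P_J$ has an endomorphism acting by $p$ on $\tld P^{\{\omega_j\}}$ and by $0$ on $\tld P^{\{-\omega_j\}}$.
It therefore acts on $M_\infty(\tld P_J)$ as an element of $R_\infty$.
Since $M_\infty(\tld P^I)$ has annihilator $I_{\tau_I}R_\infty$, the constant term of this element is as required.
\end{proof}

\begin{prop}\label{prop:functor}
Let $M$ be an exact $\cO$-linear functor from finitely generated $\cO[\Gamma]$-modules to $\Rloc$-modules.
Suppose that $I_\tau$ kills $M(L)$ for every lattice $L$ in a tame type $\sigma(\tau)$. Then:
\begin{enumerate}
\item $M(\sigma)=0$ for Serre weights $\sigma\notin W$;
\item $M(L_J)=M(\tld P_J)/(e_j)_{j\in\cJ}$;
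\item $M(L_J)=(\prod_{j\in J}X_j)M(L_\emptyset)$ inside $M(L_\emptyset)$, and $M(\sigma_J)=M(L_J)/\fp_J$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), take $\tau$ as in Proposition \ref{prop:egs}(2). Then $I_\tau$ is the unit ideal.

For (2), let $I\subset\{-\omega_i\}_{i\neq j}$.
By (\ref{eqn:glue}), the kernel of $\tld P^I\to\tld P^{I\cup\{-\omega_j\}}$ is the kernel of $\tld P^{I\cup\{\omega_j\}}\to P^{I\cup\{\pm\omega_j\}}$.
It contains $p\tld P^{I\cup\{\omega_j\}}$, and the constituents of the quotient are weights $\sigma[A]$ with $-\omega_j\in A$ and $\omega_j\notin A$.
These are not in $W$.
So $M$ takes the kernel to $pM(\tld P^{I\cup\{\omega_j\}})\oplus0=e_jM(\tld P^I)$.
Adding the elements $-\omega_j$ to $I$ one at a time gives (2).

For (3), let $j\in\cJ_0\setminus J$.
By Proposition \ref{prop:egs}(3), $L_J/L_{J\cup\{j\}}$ is a quotient of $P^I$ for $I=\{\omega_j\}\cup\{-\omega_i\}_{i\neq j}$.
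The elements of $W$ occurring in $P^I$ are the $\sigma_{J'}$ with $j\notin J'$, so $X_j\in(I_{\tau_I},p)$.
Hence $X_jM(L_J)\subset M(L_{J\cup\{j\}})$.
Symmetrically, $Y_jM(L_{J\cup\{j\}})\subset pM(L_J)$.
These modules are $p$-torsion free by exactness, and $X_jY_j=p$ on them, so both inclusions are equalities.
This proves the first claim.
It also shows that $M(L_J)/\fp_J$ is the value of $M$ on the quotient of $L_J/p$ by the images of all the $L_{J\triangle\{j\}}$.
The only constituent of this quotient which lies in $W$ is its cosocle.
\end{proof}

Multiplication by $\prod_{j\in J}X_j$ thus identifies $M(L_\emptyset)$ with $M(L_J)$.
Under these identifications the generator of $\Hom_\Gamma(L_{J'},L_J)$ acts by
\begin{equation}\label{eqn:monomial}
\prod_{j\in J'\setminus J}X_j\prod_{j\in J\setminus J'}Y_j.
\end{equation}

Let $\cE=\End_\Gamma(\bigoplus_J\tld P_J)$.
It maps to $\End_\Gamma(\bigoplus_JL_J)$, since $L_J$ is the $\sigma(\tau_0)$-isotypic quotient of $\tld P_J$.
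Call a finite-dimensional $\F[\Gamma]$-module $V$ \emph{saturated} if $\Hom_\Gamma(\sigma,V)=\Ext^1_\Gamma(\sigma,V)=0$ for all Serre weights $\sigma\notin W$.
Equivalently, $V$ is the kernel of a map between injective modules whose socles consist of weights in $W$.
By the theory of quotient categories, the functor
\[
h(V)=\Hom_\Gamma\Big(\bigoplus\nolimits_J\tld P_J,V\Big)^*
\]
is an anti-equivalence from saturated modules to finite-dimensional $\cE/p$-modules.
By \cite[Proposition 13.1]{BP}, $D_0(\rhobar_v)$ is the largest representation whose socle is the sum of the Serre weights of $\rhobar_v$ and in which each of them occurs once.
So $\bigotimes_vD_0(\rhobar_v)$ is saturated, and $h$ takes it to the direct sum of the simple $\cE$-modules.

\section{Graded deformation rings}\label{sec:graded}

\subsection{Gradings}

In this subsection $\rbar=\chi_1\oplus\chi_2$.
Conjugation by diagonal matrices grades each lifting ring $R$ considered below: $R=\prod_{k\in\Z}R_k$.
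The upper right entries of the universal lift have degree $1$, the lower left entries degree $-1$, and the diagonal entries degree $0$.
The ring $R_0$ is complete local Noetherian, and each $R_k$ is finite over it.

Let $\fz=R_1R_{-1}$ be the reducibility ideal, and let $\cU\subset\Spec R_0$ be the complement of its zero locus $Z$.
Locally on $\cU$ we have $\bigoplus_kR_k=R_0[u^{\pm1}]$ with $\deg u=1$.
So $R_k$ defines a line bundle $\cL^k$ on $\cU$, and homogeneous elements become functions after division by a power of $u$.

If $\chi(g)\neq1$, every lift is conjugate, by a unique matrix $\smat{1}{*}{*}{1}$ lifting the identity, to a lift which is diagonal at $g$.
Requiring lifts to be diagonal at $g$ thus removes two free variables and respects the grading.
The tangent space becomes $H^1(\ad^0)=H^1(\chi)\oplus H^1(\F)\oplus H^1(\chi^{-1})$.
For reducible $\rbar$ we normalize each factor of $\Rloc$ in this way, without changing notation.

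\begin{lemma}\label{lemma:degrees}
After relabelling $W$, we may assume that
\[
\Rloc/I_{\tau_0}=\cO[\![(X_j,Y_j)_{j\in\cJ},(z_v)_{v\in\cP}]\!]/(X_jY_j-p)_j,
\]
where $X_j$, $Y_j$, $z_v$ have degrees $1$, $-1$, $0$, and that the $e_j$ have degree $0$.
The $X_j$ give a basis of $\bigoplus_vH^1(F_v,\chi)^*$, and the $Y_j$ a basis of $\bigoplus_vH^1(F_v,\chi^{-1})^*$.
\end{lemma}
\begin{proof}
We work at one place, of degree $f$.
The ideals $I_\tau$ and $\fp_J$ are stable under conjugation, so they are extended from homogeneous ideals of the normalized ring.
We may therefore replace $e_j$ by its component of degree $0$.
The principal ideal $(X_j)=\bigcap_{j\notin J}\fp_J$ of $\Rloc/I_{\tau_0}$ has a homogeneous generator, and so does $(Y_j)$.
After scaling by a unit of degree $0$ their product is $p$, and their degrees are opposite.
The ring has relative dimension $f+1$, so there is one further variable.

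All extensions of $\chi_2$ by $\chi_1$, and of $\chi_1$ by $\chi_2$, are Fontaine--Laffaille up to twist.
By Proposition \ref{prop:egs}(1), the tangent space of $\Rloc/(I_{\tau_0},p)$ therefore contains both $f$-dimensional spaces $H^1(F_v,\chi^{\pm1})$.
So only one of the $2f+1$ variables has degree $0$, and it is the last one.
Finally, exchange $X_j$ and $Y_j$ where necessary.
\end{proof}

\begin{rmk}\label{rmk:graded}
Let $R$ be a graded $\Rloc$-algebra as above, and let $M$ be an exact functor to $R_0$-modules such that $(I_\tau R)_0$ kills $M(L)$ for lattices $L\subset\sigma(\tau)$.
The proofs of (1) and (2) in Proposition \ref{prop:functor} apply unchanged.
The proof of (3) applies to the stalks of $M$ at points of $\cU$, with $X_j/u$ and $uY_j$ in place of $X_j$ and $Y_j$.
\end{rmk}

By restriction to the places above $p$, we regard $X_j$ as an element of $\Sel_+^*=\sA_1$ and $Y_j$ as an element of $\Sel_-^*=\sA_{-1}$.

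\begin{defn}\label{def:Dkappa}
For $\kappa\in\Z$, let $\End_\Gamma(\bigoplus_JL_J)$ act on $\bigoplus_{J\subset\cJ}\sA_{\kappa-\#J}$ so that the generator of $\Hom_\Gamma(L_{J'},L_J)$ maps the summand $J'$ to the summand $J$ by the monomial (\ref{eqn:monomial}).
We define $D_\kappa(\rbar)$ to be the saturated representation whose image under $h$ is the resulting $\cE$-module.
\end{defn}

\subsection{Segre cones}

Let $S$ be a power series ring over $\F$ with $a\geq2$ variables of degree $1$, $b\geq2$ of degree $-1$, and $e$ of degree $0$.
Then $B=S_0$ is a power series ring over the completed cone over $\mathbb{P}^{a-1}\times\mathbb{P}^{b-1}$.
We use the following standard facts (see \cite[\S4]{GW} and \cite[\S7.3]{BH}).
The ring $B$ is a normal Cohen--Macaulay domain of dimension $a+b+e-1$.
The locus $Z$ has dimension $e$, and $\cU$ is regular.
The map $k\mapsto S_k$ is an isomorphism from $\Z$ to the class group of $B$.
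Moreover,
\begin{equation}\label{eqn:segre}
\omega_B\cong S_{b-a},\qquad S_k\text{ is maximal Cohen--Macaulay if }-a<k<b.
\end{equation}

We also use Brochard's criterion \cite[Theorem 1.1]{Br}.
Let $A\to A'$ be a local map of Noetherian local rings whose embedding dimensions satisfy $\edim A'\leq\edim A$.
Then every finite $A'$-module which is flat over $A$ is free over $A'$.

\begin{prop}\label{prop:segre}
Let $t=(t_1,\ldots,t_m)$ be elements of the maximal ideal of $B$, and suppose that $n=\dim B-m\geq e+4$.
Let $\ovl\Lambda\to B$ be a local map from a power series ring over $\F$ in $n$ variables.
Let $\tld C$ be a nonzero $B/(t_i^{m_i})_i$-module, with all $m_i\geq2$, which is finite free over $A=\ovl\Lambda[t_1,\ldots,t_m]/(t_i^{m_i})_i$.
Put $C=\tld C/(t)$ and $\cU_1=\cU\cap\Spec B/(t)$.
\begin{enumerate}
\item The sequence $t$ is regular, $B/(t)$ is finite free over $\ovl\Lambda$, and $C$ is locally free of constant rank $r\geq1$ on $\cU_1$.
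\item The restrictions of the $\cL^k$ to $\cU_1$ are pairwise nonisomorphic.
\item If $r=1$, then $C|_{\cU_1}\cong\cL^k$ for some $k$.
\end{enumerate}
\end{prop}
\begin{proof}
The support of $\tld C$ is finite over $\Spec A$ and has dimension $n$, so it meets $\cU$.
Let $\fp$ be a point of the intersection, with image $\mathfrak{q}\in\Spec A$. Then
\[
\edim A_{\mathfrak{q}}=n-\dim B/\fp+m=\dim B_\fp=\edim B_\fp.
\]
By Brochard's criterion, $\tld C_\fp$ is free over $B_\fp/(t_i^{m_i})_i$.
So $C$ is locally free on $\cU_1$.
By Grothendieck's connectedness theorem \cite[XIII, Th\'eor\`eme 2.1]{SGA2}, $\Spec B/(t)$ stays connected when a closed set of dimension less than $n-1$ is removed.
Thus $\cU_1$ is connected, and the rank is constant and positive.
Every component of $\Spec B/(t)$ has dimension at least $n$, so $\cU_1$ is dense.
Hence $C$ has full support, and $B/(t)$ is finite over $\ovl\Lambda$, of dimension $n$.
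Since $B$ is Cohen--Macaulay, (1) follows.

Both $B/(t)$ and $C$ have depth $n-e\geq4$ along $Z$.
They are therefore equal to their sections over $\cU_1$, and have vanishing $H^1$ and $H^2$ there.
Put $\cU_\nu=\cU\cap\Spec B/(t)^\nu$, so that $H^0(\cU_\nu,\sO)=B/(t)^\nu$.

Suppose that $\cL^k$ is trivial on $\cU_1$.
As $H^1(\cU_1,\sO)=0$, a trivialization lifts compatibly to all the $\cU_\nu$.
Taking sections and passing to the limit gives a map $S_k\to B$ which is an isomorphism at the points of $\cU_1$.
Its vanishing locus in $\cU$ is a divisor.
If this divisor were nonempty, its closure would meet $\Spec B/(t)$ in dimension at least $n-1>e$, and so would meet $\cU_1$.
Hence $\cL^k$ is trivial on $\cU$ and $k=0$.
This proves (2).

Let $r=1$.
As $H^2(\cU_1,\sO)=0$, the line bundle $C|_{\cU_1}$ lifts compatibly to line bundles on all the $\cU_\nu$.
Let $C_\nu$ be their modules of sections.
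As $H^1(\cU_1,C)=0$, we have exact sequences
\[
0\to C\otimes_{B}(t)^\nu/(t)^{\nu+1}\to C_{\nu+1}\to C_\nu\to0.
\]
So $\widehat C=\varprojlim C_\nu$ is complete for a filtration whose graded module is the module of polynomials in $m$ variables over $C$.
It follows that $\widehat C$ is finite over $B$, that $t$ is $\widehat C$-regular, and that $\widehat C/(t)=C$.
Thus $\widehat C$ is maximal Cohen--Macaulay of rank one.
In particular it is reflexive, and so isomorphic to some $S_k$.
\end{proof}

\section{Automorphic forms and auxiliary primes}\label{sec:aux}

\subsection{Automorphic forms}\label{subsec:forms}

Write $D_f^\times=(D\otimes_F\mathbb{A}_F^\infty)^\times$.
If $D$ is definite, consider the locally constant functions $D^\times\backslash D_f^\times\to E/\cO$.
Otherwise consider $\varinjlim_UH^1(X_{U,\ovl F},E/\cO)$, where the $X_U$ are the Shimura curves of $D$.
Let $\mathbb{H}$ be the submodule on which the center acts by $\psi$.

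A \emph{level away from $\cP$} is an open subgroup $U^{\cP}=\prod_{w\notin\cP}U_w$, compact modulo the center, with a smooth representation $L^{\cP}$ on a finite free $\cO$-module.
Let $\Sigma$ be a finite set of places, containing those above $p$ and $\infty$, outside which $D$, $\rbar$ and the level are unramified.
Let $\fm$ be the maximal ideal attached to $\rbar$ in the Hecke algebra away from $\Sigma$.
Put $\pi=\Hom_{U^{\cP}}(L^{\cP},\mathbb{H})[\fm]$.
For a finitely generated $\cO[\Gamma]$-module $V$, let $M(V)$ be the Pontryagin dual of
\[
\Hom_{U^{\cP}\prod_{v\in\cP}\GL_2(\cO_{F_v})}(L^{\cP}\otimes V,\mathbb{H})_\fm.
\]

The group $D^\times/F^\times$ has no element of order $p$, because $\zeta_p+\zeta_p^{-1}\notin F$.
By genericity $\rbar$ is not a twist of $1\oplus\ebar$.
So localization at $\fm$ kills the functions factoring through the reduced norm, as well as $H^0$ and $H^2$ of Shimura curves.
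Hence $M$ is exact, whether or not $\rbar$ is irreducible.
If $V$ is a lattice, then $M(V)$ is finite free over $\cO$, and only cuspidal representations $\Pi$ contribute to it.
Their Galois representations $r_\Pi$ satisfy local-global compatibility at all finite places (see \cite{Sk} for those above $p$).

In the indefinite case we twist the action of $G_F$ by a fixed character so that $M(V)\otimes\ovl E$ is a sum of copies of the $r_\Pi$.
We write $M=M_1\oplus M_2$ for the eigenspaces of $c$, with $c$ acting on $M_i$ by $\chi_i(c)$ if $\rbar$ is reducible.
Dually, $\pi=\pi_1\oplus\pi_2$.
For irreducible $\rbar$, each $\pi_i$ is $\pi$ with the Galois action factored out.
In the definite case we put $M_1=M_2=M$ and $\pi_1=\pi_2=\pi$.

\begin{defn}\label{def:min}
Suppose that the Taylor--Wiles hypothesis fails.
Then the image of $\rbar$ has order prime to $p$.
Let $\tld r$ be the lift of $\rbar$ which is a twist of a lift with the same finite image.
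A level is \emph{minimal} if $\cP$ contains all places above $p$ and $L^{\cP}=\bigotimes_wL_w$ is as follows (cf.~\cite[\S3.3]{BD} and \cite[\S6.5]{EGS}).
\begin{enumerate}
\item Let $D_w$ be split and $\rbar|_{G_{F_w}}=\mu_1\oplus\mu_2$, where $\mu_1/\mu_2$ has conductor $w^l$.
Then $U_w=U_0(w^l)$, and $L_w$ is the character $g\mapsto\tld\mu_2(\det g)(\tld\mu_1/\tld\mu_2)(g_{11})$, with the last factor omitted if $l=0$.
\item Let $\rbar|_{G_{F_w}}$ be irreducible.
If $D_w$ is split, then $U_w=\GL_2(\cO_{F_w})$ and $L_w$ is a lattice in $\sigma(\tld r|_{I_{F_w}})$.
Otherwise $U_w=D_w^\times$, and $L_w$ is a lattice in the representation attached to $\tld r|_{G_{F_w}}$.
\item At the remaining places $D_w$ is nonsplit, and we require that $\rbar|_{G_{F_w}}=\mu\ebar\oplus\mu$ be nonscalar, as in \cite{Le}.
Then $U_w=D_w^\times$ and $L_w=\tld\mu\circ\Nrd$.
If $\rbar$ is reducible, we put $w$ in $\Sigma_+$ if $\mu=\chi_2$ locally, and in $\Sigma_-$ if $\mu=\chi_1$ locally.
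\end{enumerate}
\end{defn}

In cases (1) and (2), a lift $\rho$ is \emph{minimal at $w$} if $\rho(I_{F_w})\to\rbar(I_{F_w})$ is bijective.
In case (3), it is minimal if it is locally of the form $\smat{\tld\mu\varepsilon}{*}{0}{\tld\mu}$.
The tangent space $\cD_w\subset H^1(F_w,\ad^0)$ of this condition consists of the unramified classes in the first two cases.
In the third it is $H^1(F_w,\mathfrak{n})$, for a nilpotent line $\mathfrak{n}\cong\ebar$.
In all cases $\dim\cD_w=h^0(F_w,\ad^0)$.
The space $\Hom_{U_w}(L_w,\Pi_w)$ has dimension at most one, and if it is nonzero then $r_\Pi$ is minimal at $w$.

\subsection{Auxiliary levels}

From here to the end of \S\ref{sec:patch} the level is minimal.
Let $Q=Q^+\sqcup Q^-$ be a finite set of places outside $\Sigma$ such that
\begin{itemize}
\item for $q\in Q^+$, $\mathbf{N}q\equiv1\pmod p$ and $\rbar(\phi_q)$ has distinct eigenvalues;
\item for $q\in Q^-$, $\mathbf{N}q\equiv-1\pmod p$ and $\tr\rbar(\phi_q)=0$.
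\end{itemize}
Let $R_Q$ be the ring of deformations which are minimal at all finite places outside $p$ and $Q$.
For reducible $\rbar$ we use instead the lifts which are diagonal at $c$, so that $R_Q$ is a graded $\Rloc$-algebra.
For irreducible $\rbar$ we choose a universal lift and put $R_{Q,0}=R_Q$.

Let $\Delta$ be the $p$-part of $\prod_{q\in Q^+}k_q^\times$.
We extend $M$ to modules over $\Gamma\times\prod_{q\in Q^-}\GL_2(k_q)\times\Delta$.
At $q\in Q^+$ we use Iwahori level and localize at one eigenvalue of the operator $U_q$.
As usual (see \cite[\S2]{Ta}), this does not change $M(V)$ if $\Delta$ acts trivially on $V$, and $\Delta$ acts through a character of the universal lift restricted to inertia.
The proofs of these two facts use only exactness and local-global compatibility.

The ring $R_{Q,0}$ acts on $M(V)$, and its image is the Hecke algebra.
For irreducible $\rbar$ this is standard.
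For reducible $\rbar$, the ring $R_{Q,0}$ is topologically generated by traces: the diagonal entries of $\rho(g)$ are $\frac12(\tr\rho(g)\pm\tr\rho(cg))$, and $\rho_{12}(g)\rho_{21}(g')=\rho_{11}(gg')-\rho_{11}(g)\rho_{11}(g')$.
After a ramified extension of scalars, each $r_\Pi$ has a lattice with split reduction, and so gives a point of $R_Q$.
This defines the action for lattices $V$, and hence for all $V$.
It also shows that the hypothesis of Remark \ref{rmk:graded} holds.
In the indefinite case, it shows further that $G_F$ acts through the algebra
\begin{equation}\label{eqn:gma}
\rho(R_{Q,0}[G_F])=\begin{pmatrix}R_{Q,0}&R_{Q,1}\\R_{Q,-1}&R_{Q,0}\end{pmatrix}.
\end{equation}

For reducible $\rbar$ we need duality.
Let $V$ be finite, and let $V'$ be its Pontryagin dual.
A matrix $g$ acts on $V'$ by the transpose of $\det(g)g^{-1}$, and an element of $\Delta$ by its own transpose.
Twist the Petersson or Poincar\'e pairing by $\psi\circ\Nrd$, and by the Atkin--Lehner elements at $Q^+$ and at the places of Definition \ref{def:min}(1).
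The result is a perfect pairing
\begin{equation}\label{eqn:duality}
M_1(V)\times M_2(V')\to E/\cO
\end{equation}
for which the Hecke operators, and hence the elements of $R_{Q,0}$, are self-adjoint.
We have $V'\cong V$ when $V$ is the tensor product of an irreducible module and $\F[\Delta]$.

\subsection{Primes of norm $-1$}

Let $q\in Q^-$, and let $\iota_q$ generate tame inertia at $q$.
Diagonalize $\rho(\phi_q)$ over $R_Q$, and let $x_q^+$ and $x_q^-$ be the off-diagonal entries of $\rho(\iota_q)$, in an order fixed below.
For reducible $\rbar$ they are homogeneous, of degrees $1$ and $-1$ in some order.
Put $t_q=x_q^+x_q^-$.

Consider the cuspidal representations of $\GL_2(k_q)$ attached to the nontrivial characters of $p$-power order of the nonsplit torus.
They are indexed by the pairs $\{\zeta^{\pm1}\}$ of nontrivial $p$-power roots of unity of order dividing $\mathbf{N}q+1$.
They all have the same irreducible reduction $\ovl\Theta_q$, and $\F[\mathbb{P}^1(k_q)]$ has successive constituents $\F$, $\ovl\Theta_q$, $\F$.
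Their characters together take values in
\[
\Lambda_q=\cO[t]\Big/\prod_{\{\zeta^{\pm1}\}}\big(t-(\zeta-\zeta^{-1})^2/4\big).
\]
By Carayol's descent theorem \cite{Ca2}, they are the specializations of a representation $\Theta_q$ on a free $\Lambda_q$-module.
We have $\Lambda_q/p=\F[t]/(t^{m_q})$ with $m_q\geq2$.
Put $\Theta=\bigotimes_q\Theta_q$, $\ovl\Theta=\bigotimes_q\ovl\Theta_q$ and $\Lambda^-=\bigotimes_q\Lambda_q$.

If $\Pi_q$ contains the type indexed by $\zeta^{\pm1}$, then $r_\Pi(\iota_q)$ has eigenvalues $\zeta^{\pm1}$, and $r_\Pi(\phi_q)$ and $r_\Pi(\phi_q\iota_q)$ have trace $0$.
So both diagonal entries of $r_\Pi(\iota_q)$ equal $(\zeta+\zeta^{-1})/2$.
Thus on $M(\Theta_q\otimes-)$ the element $\tr\rho(\phi_q)$ acts as zero, and $t_q$ acts as $t\in\Lambda_q$.
By exactness, $M(V\otimes\Theta)$ is free over $\Lambda^-$ if $V$ is a lattice, and free over $\Lambda^-/p$ if $pV=0$.

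Now fix the coefficients away from $q$.
Let $M^K$ and $M^{\mathrm{Iw}}$ be the values of $M$ with coefficients $\cO$ and $\cO[\mathbb{P}^1(k_q)]$ at $q$.
The inclusion of the constants and the augmentation give maps $\alpha:M^K\to M^{\mathrm{Iw}}$ and $\beta:M^{\mathrm{Iw}}\to M^K$.
Scale the Atkin--Lehner operator by a square root of the central character so that it is an involution of $M^{\mathrm{Iw}}$, with eigenspaces $M^{\mathrm{Iw},\pm}$.
For a sign $\epsilon$, let $\alpha^\epsilon:M^K\to M^{\mathrm{Iw},\epsilon}$ and $\beta^\epsilon:M^{\mathrm{Iw},\epsilon}\to M^K$ be the components of $\alpha$ and $\beta$.

If $\Pi_q$ is unramified, then $\alpha^\epsilon$ and $\beta^\epsilon$ are isomorphisms on the $\Pi$-part.
The other $\Pi$ contributing to $M^{\mathrm{Iw},\epsilon}$ are one particular unramified twist of Steinberg at $q$.
For these $\Pi$, one of the off-diagonal entries of $r_\Pi(\iota_q)$ vanishes, and opposite signs give opposite entries.
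We call this entry $x_q^\epsilon$.
Checking on each $\Pi$ gives
\begin{equation}\label{eqn:homotopy}
\beta^\epsilon\alpha^\epsilon=\tfrac12(\mathbf{N}q+1+\epsilon T_q),\qquad\alpha^\epsilon\beta^\epsilon=\tfrac12(\mathbf{N}q+1+\epsilon T_q),
\end{equation}
where $T_q\in R_{Q,0}$ is $\tr\rho(\phi_q)$ times a unit of $\cO$.

Put $N^\epsilon=\coker\alpha^\epsilon$.
Suppose that $p$ kills the coefficients, and let $C=\ker\beta/\alpha M^K$ be the value of $M$ with coefficient $\ovl\Theta_q$.
The projections give maps $C\to N^\epsilon$.
Since $\beta$ is surjective, (\ref{eqn:homotopy}) gives an exact sequence
\begin{equation}\label{eqn:remove}
C\to N^+\oplus N^-\xrightarrow{\ \beta\ }M^K/T_q\to0.
\end{equation}

\begin{lemma}\label{lemma:ihara}
Let the coefficients away from $q$ be finite.
\begin{enumerate}
\item If $\rbar$ is irreducible, then $\beta^\epsilon$ is surjective.
\item If $\rbar$ is reducible, then $\fz$ kills $\coker\beta^\epsilon$ and $\ker\alpha^\epsilon$, and $\fz\cdot(x_q^\epsilon R_Q)_0$ kills $\coker\alpha^\epsilon$ and $\ker\beta^\epsilon$.
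\end{enumerate}
\end{lemma}
\begin{proof}
The dual of $\coker\beta^\epsilon$ consists of maps whose values $y\in\mathbb{H}$ are fixed by $\GL_2(\cO_{F_q})$ and have Atkin--Lehner eigenvalue $-\epsilon$.
Such $y$ are fixed by $\SL_2(F_q)$.
In the definite case they factor through the reduced norm by strong approximation, so the cokernel is zero.

In the indefinite case we use a well-known argument.
View $y$ on a curve $X_U$ with good reduction at $q$.
Then $\mathrm{pr}_2^*y=\lambda\,\mathrm{pr}_1^*y$ for the two degeneracy maps from Iwahori level, where $\lambda$ depends only on $\epsilon$.
The curve of Iwahori level has a semistable model.
Its special fiber contains a copy of the special fiber of $X_U$ on which the degeneracy maps are the identity and Frobenius, up to the action of the center (\cite[\S10]{Ca} and \cite[\S10]{Ja}).
Specialization is injective on $H^1$, so $\phi_q$ acts on $\coker\beta^\epsilon$ by a scalar.

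If $\rbar$ is irreducible, every $G_F$-constituent of this cokernel is $\rbar$.
As $\rbar(\phi_q)$ is not scalar, (1) follows.
If $\rbar$ is reducible, the two-sided ideal of (\ref{eqn:gma}) generated by the difference of $\rho(\phi_q)$ and a scalar contains one of the diagonal idempotents, and hence contains $\fz$.
So $\fz$ kills $\coker\beta^\epsilon$.
Under (\ref{eqn:duality}) the maps $\alpha^\epsilon$ and $\beta^\epsilon$ are adjoint, so $\fz$ also kills $\ker\alpha^\epsilon$.

For lattice coefficients, $(x_q^\epsilon R_Q)_0$ kills $N^\epsilon[1/p]$.
The $p^\nu$-torsion of $N^\epsilon$ is the kernel of $\alpha^\epsilon$ modulo $p^\nu$, which is killed by $\fz$.
This proves the claim about $\coker\alpha^\epsilon$ for lattices, and hence for their quotients.
The claim about $\ker\beta^\epsilon$ is dual to it.
\end{proof}

\begin{lemma}\label{lemma:count}
We have $\dim M_i(\sigma_J\otimes\ovl\Theta)\leq\dim\big(R_{Q^-}/(\fp_J,(T_q,t_q)_{q\in Q^-})\big)_0$, where dimensions are over $\F$.
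\end{lemma}
\begin{proof}
Choose $\tau$ with $\JH(\ovl\sigma(\tau))\cap W=\{\sigma_J\}$ and a lattice $L\subset\sigma(\tau)$.
Let $\mathbb{T}$ be the Hecke algebra of $M_i(L\otimes\Theta)$.
This module is free over $\Lambda^-$, and its rank is the left side.
By multiplicity one in characteristic zero, it has the same $\cO$-rank as $\mathbb{T}$.
On the other hand, $\mathbb{T}/(p,(t_q)_q)$ is a quotient of the ring on the right side, because $(I_\tau,p)=\fp_J$.
Now apply Nakayama's lemma to the $\Lambda^-$-module $\mathbb{T}$.
\end{proof}

\section{Patching functors at Eisenstein ideals}\label{sec:patch}

In this section $\rbar=\chi_1\oplus\chi_2$, the character $\chi$ is nontrivial on $G_{F(\zeta_p)}$, and $\pi\neq0$.
Put $s=s_++s_-$.
Since $D$ is a division algebra, $d+s\geq2$.

\subsection{Patching}

A nonzero class in $H^1(G_{F,\Sigma},\chi^{\pm1}\ebar)$ stays nonzero over $F(\rbar,\zeta_p)$, which has degree prime to $p$.
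Also $\chi^{\pm1}\ebar(c)=1$.
By Chebotarev's theorem, the class is locally nonzero at infinitely many $q$ whose Frobenius in $F(\rbar,\zeta_p)$ is $c$.
Fix a set $Q^-$ of $m\geq3$ such primes which detects all of these classes.
This set will not vary.

Let $n=\dim H^1(G_{F,\Sigma\cup Q^-},\ebar)$ and let $\nu\geq1$.
A nonzero class in this space stays nonzero over the abelian extension $F(\rbar,\zeta_{p^\nu})$, since $\ebar\neq1$.
Moreover $\chi$ is nontrivial on $G_{F(\zeta_{p^\nu})}$.
So there is a set $Q_\nu^+$ of $n$ primes, with $\mathbf{N}q\equiv1\pmod{p^\nu}$ and $\chi(\phi_q)\neq1$, which detects all of these classes.
Put $Q_\nu=Q_\nu^+\sqcup Q^-$.

Consider the Selmer group of $\ad^0=\chi\oplus\F\oplus\chi^{-1}$ with the following conditions: zero above $p$, no condition at $Q_\nu^+$, the space $H^1(F_q,\chi)\oplus H^1(F_q,\chi^{-1})$ at $q\in Q^-$, and $\cD_w$ elsewhere.
The condition at $q\in Q^-$ is the kernel of the differential of $T_q$.
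By construction the dual Selmer group vanishes.
By the Greenberg--Wiles formula, the three parts of the Selmer group have dimensions
\[
m+s_+,\qquad 1+n-m-s-d-\#\cP,\qquad m+s_-.
\]
Hence there is a graded surjection $\cR=\Rloc[\![(T_q)_{q\in Q^-},\underline u]\!]\to R_{Q_\nu}$, where the variables $\underline u$ have degrees $1$, $0$, $-1$ with these multiplicities.
By Poitou--Tate duality it is an isomorphism on cotangent spaces modulo $p$.
Put
\[
S=\cR/(I_{\tau_0},p,(T_q)_{q\in Q^-}),\qquad S_J=S/\fp_J.
\]
By Lemma \ref{lemma:degrees}, $S_J$ is a power series ring over $\F$ in which the numbers of variables of degrees $1$, $-1$, $0$ are
\begin{equation}\label{eqn:abe}
a_J=\#J+m+s_+,\qquad b_J=d-\#J+m+s_-,\qquad e=n-m-d-s+1.
\end{equation}
Thus $\dim S_{J,0}=n+m$ and $n-e\geq m+1\geq4$.
From now on $\cU$ and $Z$ refer to $\cR$.
The intersection $Z\cap\Spec S_0$ has dimension $e$.

Let $\Lambda=\cO[\![\Z_p^n]\!]$, with augmentation ideal $\mathfrak{a}$, and let $\ovl\Lambda=\Lambda/p$.
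For each $\nu$, choose a surjection of $\Z_p^n$ onto the group $\Delta_\nu$ attached to $Q_\nu^+$.
Lift the map $\Lambda\to R_{Q_\nu,0}$ to $\cR_0$, and lift the $x_q^\pm$ to homogeneous elements of $\cR$.
Passing to the limit along a nonprincipal ultrafilter gives a map $\Lambda\to\cR_0$, elements $x_q^\pm\in\cR$, and a surjection $\cR\to R_{Q^-}$.
We put $t_q=x_q^+x_q^-$ and $t=(t_q)_{q\in Q^-}$.

Let $M_\infty(V)$ be the inverse limit, over open ideals $\mathfrak{b}\subset\Lambda$, of the ultraproducts of the modules $M(V\otimes\cO[\Delta_\nu]/\mathfrak{b})$.
These have bounded order, since $Q^-$ is fixed.
As usual, $M_\infty=M_{1,\infty}\oplus M_{2,\infty}$ (or $M_\infty=M_{1,\infty}=M_{2,\infty}$ in the definite case) is an exact functor to $\cR_0$-modules, and $M_\infty(V)/\mathfrak{a}=M(V)$.
If $pV=0$, then $M_\infty(V)$ is finite free over $\ovl\Lambda$.
The Atkin--Lehner involutions, the action of (\ref{eqn:gma}), and the relations and annihilation statements of \S\ref{sec:aux} pass to the limit.
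In particular, Remark \ref{rmk:graded} and Lemma \ref{lemma:ihara}(2) apply to $M_\infty$.
For an $\cO[\Gamma]$-module $V$ put
\[
C_i(V)=M_{i,\infty}(V\otimes\ovl\Theta).
\]
By (\ref{eqn:duality}), we have $C_1(\sigma_J)\cong\Hom_{\ovl\Lambda}(C_2(\sigma_J),\ovl\Lambda)$ as $\cR_0$-modules.

\subsection{Steinberg quotients}

Fix $i$, and let $V$ be a quotient of some $L_J/p$.
Let $Q'\subset Q^-$ and let $\epsilon=(\epsilon_q)_{q\in Q'}$ be signs.
Take coefficients $V$ at $p$ and $\ovl\Theta_q$ at each $q\in Q^-\setminus Q'$.
The commuting maps $\alpha^{\epsilon_q}$ for $q\in Q'$ then form a cube of values of $M_{i,\infty}$.
Its total complex consists of finite free $\ovl\Lambda$-modules in homological degrees $0,\ldots,\#Q'$.
Let $N_{Q'}^\epsilon(V)$ be its homology in degree $0$.
There is a natural map $C_i(V)\to N_{Q'}^\epsilon(V)$.
Applying (\ref{eqn:remove}) at each $q\in Q^-$, and using that cokernels commute, gives an exact sequence
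\begin{equation}\label{eqn:removeall}
\bigoplus_{q\in Q^-}\bigoplus_\epsilon N^\epsilon_{Q^-\setminus\{q\}}(V)\to\bigoplus_\epsilon N^\epsilon_{Q^-}(V)\to M_{i,\infty}(V)/(T_q)_{q\in Q^-}\to0.
\end{equation}
Let $\fx_{Q'}^\epsilon\subset\cR$ be generated by the $x_q^{\epsilon_q}$ for $q\in Q'$ and the $t_q$ for $q\notin Q'$.

\begin{prop}\label{prop:steinberg}
Over $\cU$, the module $N_{Q'}^\epsilon(V)$ is the quotient of $C_i(V)$ by $\fx_{Q'}^\epsilon$.
It has no nonzero submodule supported on $Z$.
\end{prop}
\begin{proof}
Localize at a point of $\cU$ and trivialize $\cL$.
First consider one prime $q$, with arbitrary coefficients killed by $p$ elsewhere.
By Lemma \ref{lemma:ihara}(2), for both signs,
\begin{equation}\label{eqn:star}
\alpha^\epsilon\text{ is injective,}\quad\beta^\epsilon\text{ is surjective,}\quad x_q^\epsilon\text{ kills }\coker\alpha^\epsilon\text{ and }\ker\beta^\epsilon.
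\end{equation}
The first two properties make the sequence
\[
0\to\ker\beta^{-\epsilon}\to C\to N^\epsilon\to0
\]
exact.
The third gives $x_q^\epsilon C\subset\ker\beta^{-\epsilon}\subset C[x_q^{-\epsilon}]$.

We claim that these inclusions are equalities.
Let $C'$ be the value of the functor with coefficient $\Theta_q/(p,t^2)$.
Then $C=C'/t_qC'$ and $C'[t_q]=t_qC'$.
If $y,y'\in C'$ satisfy $x_q^{-\epsilon}y=t_qy'$, then $y-x_q^\epsilon y'$ is killed by $t_q$, and so lies in $t_qC'$.
This proves the claim.

Hence $N^\epsilon=C/x_q^\epsilon C$, and multiplication by $x_q^{-\epsilon}$ embeds $N^\epsilon$ in $C$.
As a functor of the remaining coefficients, $N^\epsilon$ is exact because $\alpha^\epsilon$ is injective.
It is both a quotient and a subfunctor of $C$, compatibly with the operators at the other primes.
So it satisfies (\ref{eqn:star}) at each of them, and we can repeat the argument.
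This proves the first assertion.
It also shows that the total complex has no homology in positive degrees over $\cU$.

By (\ref{eqn:homotopy}), $T_q$ acts null-homotopically on the total complex for $q\in Q'$.
It acts as zero for $q\notin Q'$.
So the homology modules are $S_0$-modules, and those in positive degrees have dimension at most $e<n-m$.
Thus the complex is acyclic at all primes of $\ovl\Lambda$ of height at most $m$.
Its length is at most $m$, so it is acyclic by the acyclicity lemma \cite[\S1.4]{BH}.
Therefore $N_{Q'}^\epsilon(V)$ has projective dimension at most $m$ over $\ovl\Lambda$, and its nonzero submodules have dimension at least $n-m>e$.
\end{proof}

\subsection{Patched modules of weights and lattices}

Put
\[
\kappa_1=\Big\lceil\frac{d+s_--s_+}{2}\Big\rceil,\qquad\kappa_2=\Big\lfloor\frac{d+s_--s_+}{2}\Big\rfloor,\qquad k_i(J)=\kappa_i-\#J.
\]
The algebra $D$ is ramified at an even number of places, so $\kappa_1=\kappa_2$ exactly when $D$ is definite.
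By (\ref{eqn:abe}), $k_1(J)+k_2(J)=b_J-a_J$.

Let $\cU_J=\cU\cap\Spec S_{J,0}/(t)$, and let $\cN=C_i(L_\emptyset)|_{\cU}\otimes\cL^{-\kappa_i}$.
Apply Remark \ref{rmk:graded} to the functor $M_{i,\infty}(-\otimes\Theta)$, and reduce modulo $(p,t)$.
This gives isomorphisms
\begin{equation}\label{eqn:sheaves}
C_i(L_J)|_{\cU}\cong\cN\otimes\cL^{k_i(J)},\qquad C_i(\sigma_J)|_{\cU}\cong\cN|_{\cU_J}\otimes\cL^{k_i(J)},
\end{equation}
under which the maps between the $L_J$ act by the monomials (\ref{eqn:monomial}).
If $J$ and $J'$ differ by one element, then Krull's theorem gives
\begin{equation}\label{eqn:meet}
\dim\big(S/(\fp_J,\fp_{J'},t)\big)_0\geq n-1>e+1.
\end{equation}

\begin{prop}\label{prop:weights}
For every $J$, the ring $S_{J,0}/(t)$ has dimension $n$, and $\cN|_{\cU_J}\cong\sO_{\cU_J}$.
\end{prop}
\begin{proof}
Suppose first that $C_i(\sigma_J)\neq0$.
By the local criterion for flatness, $M_{i,\infty}(\sigma_J\otimes\Theta)$ is finite free over $\ovl\Lambda\otimes\Lambda^-$.
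So Proposition \ref{prop:segre} applies to it, with $B=S_{J,0}$.
In particular, $\cN$ is nonzero at every point of $\cU_J$.
If $J'$ differs from $J$ by one element, then $\cU_J\cap\cU_{J'}\neq\emptyset$ by (\ref{eqn:meet}).
So $C_i(\sigma_{J'})\neq0$ by (\ref{eqn:sheaves}).
In the indefinite case, the action of (\ref{eqn:gma}) gives
\begin{equation}\label{eqn:shift}
C_1(\sigma_J)|_{\cU}\cong C_2(\sigma_J)|_{\cU}\otimes\cL.
\end{equation}
Thus if one of the $C_i(\sigma_J)$ is nonzero, they all are.

Since $\pi\neq0$, some $M_i(\sigma_J)$ is nonzero.
The $T_q$ lie in the maximal ideal, so some $N_{Q^-}^\epsilon(\sigma_J)$ is nonzero by (\ref{eqn:removeall}).
Then $C_i(\sigma_J)\neq0$ by Proposition \ref{prop:steinberg}.
Hence Proposition \ref{prop:segre} applies for all $i$ and $J$, which proves the first claim.

Let $g$ be the rank of $S_{J,0}/(t)$ over $\ovl\Lambda$, and $r$ the rank of $C_i(\sigma_J)$ on $\cU_J$.
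Then $C_i(\sigma_J)$ has rank $rg$ over $\ovl\Lambda$, so the left side in Lemma \ref{lemma:count} is $rg$.
The ring on the right side is a quotient of $S_{J,0}/(t,\mathfrak{a})$, which has length $g$.
So $r=1$, and $C_i(\sigma_J)|_{\cU_J}\cong\cL^{l_i}$ for unique integers $l_i$.

Duality over $\ovl\Lambda$ is duality with respect to the canonical module of $S_{J,0}/(t)$.
By (\ref{eqn:segre}), this module restricts to $\cL^{b_J-a_J}$.
So $l_1+l_2=b_J-a_J$.
In the definite case $l_1=l_2$, and in the indefinite case $l_1=l_2+1$ by (\ref{eqn:shift}).
In both cases $l_i=k_i(J)$.
\end{proof}

\begin{lemma}\label{lemma:depth}
The modules $S_{J,-\#J}/(t)$, $S_0/(t)$ and $(S/\fx_{Q'}^\epsilon)_{k_i(J)}$ have depth at least $n$.
In particular, each equals its module of sections over $\cU$ and has vanishing $H^1$ on $\cU$.
\end{lemma}
\begin{proof}
By (\ref{eqn:segre}) and (\ref{eqn:abe}), the module $S_{J,k}$ is Cohen--Macaulay of dimension $n+m$ for $k=-\#J$, and for $k=k_i(J)+l$ with $|l|\leq m$.
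For fixed $J$, the ring $S$ has a filtration whose graded pieces are the $S_{J'}$, generated by the monomials (\ref{eqn:monomial}).
So $S_0$ is filtered by the $S_{J',-\#J'}$, and $S_{k_i(J)+l}$ is filtered by the $S_{J',k_i(J')+l}$.
For $|l|\leq m$, all of these are therefore maximal Cohen--Macaulay over $S_0$.

The zero locus of $t$ in $\Spec S_0$ has codimension $m$, by Proposition \ref{prop:weights}.
This settles the first two modules.
For the third, take the part of degree $k_i(J)$ of the Koszul complex of $S$ on the $m$ generators of $\fx_{Q'}^\epsilon$.
Its terms are maximal Cohen--Macaulay, and it is exact away from the zero locus of $t$.
By the acyclicity lemma it is a resolution, of length $m$, of the module in question.
The last sentence of the lemma holds because $n-e\geq4$.
\end{proof}

\begin{prop}\label{prop:lattices}
There are isomorphisms $C_i(L_J)\cong(S/(t))_{k_i(J)}$ under which the maps between the $L_J$ act by the monomials $(\ref{eqn:monomial})$.
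\end{prop}
\begin{proof}
Both sides equal their sections over $\cU$.
By (\ref{eqn:sheaves}), it suffices to show that $\cN$ is the structure sheaf $\sO$ of $\cU\cap\Spec S_0/(t)$.

A composition series of $L_\emptyset/p$ filters $\cN$ with graded pieces $\cL^{-\#J}|_{\cU_J}$, by Proposition \ref{prop:weights}.
These have no $H^1$, by Lemma \ref{lemma:depth}.
So a generator of $\cN|_{\cU_\emptyset}$ lifts to a section $y$ of $\cN$.
Suppose that $y$ generates $\cN$ along $\cU_J$, and let $J'$ differ from $J$ by one element.
After trivializing $\cN|_{\cU_{J'}}$, we may view $y$ as an element of the local ring $S_{J',0}/(t)$.
If it were not a unit, it would vanish somewhere on $\cU_J\cap\cU_{J'}$, by (\ref{eqn:meet}).
So it is a unit.
By induction, $y:\sO\to\cN$ is surjective.

At a generic point $\eta$, the length of $\cN_\eta$ is the sum of the lengths of the $\sO_{\cU_J,\eta}$.
The filtration of $S_0$ used above shows that the length of $\sO_\eta$ is at most this sum.
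So $y$ is generically injective.
It is injective because $S_0/(t)$ is Cohen--Macaulay.
\end{proof}

\begin{thm}\label{thm:fiber}
There are isomorphisms $M_i(L_J)/\fm\cong\sA_{k_i(J)}$ under which the maps between the $L_J$ act by the monomials $(\ref{eqn:monomial})$.
\end{thm}
\begin{proof}
Let $V=L_J/p$ and $k=k_i(J)$.
By Propositions \ref{prop:steinberg} and \ref{prop:lattices}, the map $C_i(V)\to N_{Q'}^\epsilon(V)$ induces a map
\[
(S/\fx_{Q'}^\epsilon)_k\to N_{Q'}^\epsilon(V)
\]
which is an isomorphism over $\cU$.
The source equals its sections over $\cU$, and the target embeds in its sections.
So this map is an isomorphism.
The first two terms of (\ref{eqn:removeall}) are now sums of quotients of $S_k$, and the maps between them are the natural projections.
Summing the components with the signs $\prod_q\epsilon_q$ identifies the cokernel:
\[
M_{i,\infty}(V)/(T_q)_{q\in Q^-}\cong\big(S/(x_q^+,x_q^-)_{q\in Q^-}\big)_k.
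\]
This isomorphism is compatible with the maps between the $L_J$.

Now reduce modulo the maximal ideal of $\cR_0$.
The left side becomes $M_i(L_J)/\fm$.
Let $V_\pm$ be the parts of degree $\pm1$ of the cotangent space of $S$.
By Lemma \ref{lemma:degrees}, $\bigoplus_kS_k$ becomes $\Sym(V_+\oplus V_-)/(V_+V_-)$.
The same lemma and the presentation of $R_{Q_\nu}$ show that $V_\pm$ is dual to the space of classes in $H^1(F,\chi^{\pm1})$ unramified outside $p$, $\Sigma_\pm$ and $Q^-$.
(The primes $q\in Q_\nu^+$ play no role, since $H^1(F_q,\chi^{\pm1})=0$.)
The images of the $x_q^\pm$ are the linear forms given by evaluation at $\iota_q$.
Dividing by them replaces $V_\pm$ by $\Sel_\pm^*$.
\end{proof}

\section{Global results}\label{sec:global}

Since $M_i$ is exact, the functor $V\mapsto M_i(V)^*$ on $\F[\Gamma]$-modules is represented by an injective module.
Its socle consists of weights in $W$, by Proposition \ref{prop:functor}(1) and Remark \ref{rmk:graded}.
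The representation $\pi_i^{K(1)}$ is the common kernel of finitely many Hecke operators on it.
Hence $\pi_i^{K(1)}$ is saturated.
By Proposition \ref{prop:functor}(2) and Remark \ref{rmk:graded},
\begin{equation}\label{eqn:h}
h(\pi_i^{K(1)})=\bigoplus_JM_i(\tld P_J)/\fm=\bigoplus_JM_i(L_J)/\fm.
\end{equation}
For irreducible $\rbar$ this holds at any level, with $\Rloc$ acting through the Galois representation over the Hecke algebra \cite{Ca2}.

\begin{thm}\label{thm:eis}
Let $\rbar=\chi_1\oplus\chi_2$, where $\chi$ is not a power of $\ebar$.
If the level is minimal and $\pi\neq0$, then $\pi_i^{K(1)}\cong D_{\kappa_i}(\rbar)$ for $i=1,2$.
\end{thm}
\begin{proof}
Combine (\ref{eqn:h}), Theorem \ref{thm:fiber} and Definition \ref{def:Dkappa}.
\end{proof}

\begin{rmk}\label{rmk:socle}
Let $\Sel_{+,J}\subset\Sel_+$ be the common kernel of the $X_j$ for $j\notin J$.
Let $\Sel_{-,J}\subset\Sel_-$ be the common kernel of the $Y_j$ for $j\in J$.
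Dividing $\sA_k$ by the images of the $L_{J\triangle\{j\}}$, where $k=\kappa_i-\#J$, gives
\[
\Hom_\Gamma(\sigma_J,\pi_i^{K(1)})^*\cong
\begin{cases}
\Sym^k\Sel_{+,J}^*&\text{if }k\geq0,\\
\Sym^{-k}\Sel_{-,J}^*&\text{if }k\leq0.
\end{cases}
\]
\end{rmk}

\begin{rmk}
The hypotheses of Theorem \ref{thm:eis} can be met for every $F\neq\Q$ unramified at $p$, with $D$ split at all finite places.
Let $F'=F(\sqrt{-pl})$ for a positive integer $l$ prime to $p$ such that $F'\not\subset F(\zeta_p)$.
Let $\chi$ be its quadratic character and $\rbar=\chi\oplus1$, which is generic above $p$.
Take a Hecke character of $F'$ whose infinity type is a CM type.
A sufficiently divisible power of it is everywhere unramified and has trivial reduction, and its theta series shows that $\pi\neq0$.
\end{rmk}

\begin{thm}\label{thm:anylevel}
Let $\rbar$ be irreducible.
For every level away from $\cP$ we have $\pi_i^{K(1)}\cong(\bigotimes_{v\in\cP}D_0(\rhobar_v))^{\oplus r}$, where $r=\dim M_i(\sigma_J)/\fm$ for any $J$.
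\end{thm}
\begin{proof}
By Proposition \ref{prop:functor}(3), all the summands in (\ref{eqn:h}) have dimension $r$.
For $J\neq J'$ the monomial (\ref{eqn:monomial}) lies in the maximal ideal, and so acts as zero.
Thus $h(\pi_i^{K(1)})$ is semisimple, with each simple module occurring $r$ times.
\end{proof}

It remains to show that $r=1$ in the dihedral case.
Suppose that $\rbar$ is irreducible, that the Taylor--Wiles hypothesis fails, and that the level is minimal.
Then $\rbar$ is induced from the quadratic subextension $F'$ of $F(\zeta_p)/F$.
We have $\ad^0=\delta\oplus\sI$, where $\delta$ is the character of $F'/F$ and $\sI$ is induced from $F'$.

Fix $J$.
For $v|p$, let $\cD_v\subset H^1(F_v,\ad^0)$ be the tangent space cut out by $\fp_J$.
It has dimension $[F_v:\Q_p]+h^0(F_v,\ad^0)$.
For $q\in Q^+$, let $\cD_q=H^1(F_q,\ad^0)$.
For $q\in Q^-$, let $\cD_q$ be the kernel of the differential of $T_q$, which is $H^1$ of the $(-1)$-eigenspace of $\phi_q$.
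In both cases $\dim\cD_q=2=h^0(F_q,\ad^0)+1$.

\begin{lemma}\label{lemma:selmer}
There is a set $Q$ for which the dual Selmer group of these conditions vanishes.
\end{lemma}
\begin{proof}
Let $\cD'_w$ be the projection of $\cD_w$ to $H^1(F_w,\sI)$.
Let $H\subset H^1(F,\sI)$ and $H^\perp\subset H^1(F,\sI(1))$ be the Selmer and dual Selmer groups of the $\cD'_w$.
It suffices to choose $Q^-$ with $H^\perp=0$.
Indeed, $\rbar|_{G_{F(\zeta_p)}}$ is not scalar, so we can then choose $Q^+$ detecting every class in $H^1(G_{F,\Sigma\cup Q^-},\delta(1))$.
A class in the dual Selmer group then has no $\delta(1)$-component, and so lies in $H^\perp$.

The field $F_1=F(\rbar,\zeta_p)$ has degree prime to $p$.
So a nonzero class restricts to a nonzero homomorphism on $G_{F_1}$, whose values span a subrepresentation.
If $g\in\Gal(F_1/F)$ has a nonzero fixed vector in this span, the class is locally nonzero at infinitely many $q$ with Frobenius $g$.
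This can be arranged for two such classes at once, since a group is not the union of two proper subgroups.

If $F'$ is totally real, then $c$ acts on $\sI$ by $-1$.
At primes with Frobenius $c$ we have $\cD'_q=H^1(F_q,\sI)$, and finitely many of them kill $H^\perp$.

Now let $F'$ be totally imaginary.
We claim that $\cD_w\cap H^1(F_w,\delta)$ consists of unramified classes for every finite $w\notin Q$.
This is clear for $w\nmid p$ in cases (1) and (2) of Definition \ref{def:min}.
In case (3) the intersection is zero, since $\mathfrak{n}\oplus\delta$ is a direct summand of $\ad^0$.
For $v|p$, a class in $H^1(F_v,\delta)$ gives a deformation which is fixed by twisting by $\delta$.
If it lies on the component of a weight $\sigma$, it therefore also lies on the component of $\sigma\otimes(\delta\circ\det)\not\cong\sigma$.
Two weights of $\rhobar_v$ whose labels are neither equal nor complementary involve symmetric powers differing by one at some embedding \cite[\S11]{BP}, and so are not twists of each other.
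Hence the two labels are complementary.
By Proposition \ref{prop:egs}(1), the two tangent spaces then meet in a subspace of $H^1(F_v,\ad^0)$ of dimension $h^0(F_v,\ad^0)$.
This subspace contains the unramified classes, so it equals them.
The claim follows.

Consequently $\dim\cD'_w\geq\dim\cD_w-h^0(F_w,\delta)$, and the Greenberg--Wiles formula gives $\dim H\geq\dim H^\perp$ when $Q^-$ is empty.
Every $g$ with $\ebar(g)=-1$ is nontrivial on $F'$.
So $\tr\rbar(g)=0$, and $g$ has eigenvalues $1$ and $-1$ on $\sI$.
At a prime $q$ with Frobenius $g$, the space $H^1(F_q,\sI)$ is the direct sum of the unramified line and the line $\cD'_q$.
Adding $q$ to $Q^-$ therefore preserves $\dim H-\dim H^\perp$.
If some class of $H$ is nonzero at $q$, then by global reciprocity the new $H^\perp$ consists of the classes of the old one which vanish at $q$.

Let $\xi\in H^\perp$ be nonzero, so that $H\neq0$.
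If $\sI$ is irreducible, choose $q$ at which both $\xi$ and a class of $H$ are nonzero.
Then $H^\perp$ shrinks.
Otherwise $\sI=\delta_1\oplus\delta_2$, and both $\delta_i$ are nontrivial on $G_{F(\zeta_p)}$.
So either one can be the $(-1)$-eigenspace of $g$.
Say $\xi$ has a nonzero $\delta_1(1)$-component.
If some class of $H$ has a nonzero $\delta_2$-component, take $\delta_1(g)=-1$ and argue as before.
If not, take $\delta_2(g)=-1$ and add a prime $q$ at which a class of $H$ is nonzero.
Either $H^\perp$ shrinks, or it is unchanged and $H$ keeps its dimension.
In the latter case the new $H$ contains a class which is nonzero in $\cD'_q=H^1(F_q,\delta_2)$, and we are in the previous situation.
Repeating these steps gives $H^\perp=0$.
\end{proof}

\begin{thm}\label{thm:dihedral}
Let $\rbar$ be irreducible, and suppose that the Taylor--Wiles hypothesis fails.
If the level is minimal and $\pi\neq0$, then $\pi_i^{K(1)}\cong\bigotimes_{v|p}D_0(\rhobar_v)$.
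\end{thm}
\begin{proof}
In Theorem \ref{thm:anylevel} we have $r\geq1$, and we must show that $M_i(\sigma_J)$ is cyclic.
Choose $Q$ as in Lemma \ref{lemma:selmer}.
At $q\in Q^-$ both $\beta^+$ and $\beta^-$ are surjective, by Lemma \ref{lemma:ihara}(1).
So the maps $C\to N^+\to M^K/T_q$ are surjective.
Applying this at each $q\in Q^-$ gives a surjection
\[
M_i(\sigma_J\otimes\ovl\Theta)\to M_i(\sigma_J)/(T_q)_{q\in Q^-}.
\]
In particular the source is nonzero, and it suffices to show that it is cyclic.

Let $B=R_Q/(\fp_J,(T_q,t_q^{m_q})_{q\in Q^-})$.
By Lemma \ref{lemma:selmer} and the Greenberg--Wiles formula, $\edim B\leq\#Q$.
The $B$-module $M_i(\sigma_J\otimes\Theta\otimes\F[\Delta])$ is free over $\F[\Delta]\otimes\Lambda^-$, which has embedding dimension $\#Q$.
By Brochard's criterion it is free over $B$.
Divide by the $t_q$ and by the augmentation ideal of $\F[\Delta]$.
We find that $M_i(\sigma_J\otimes\ovl\Theta)$ is free over a ring which surjects onto $R_{Q^-}/(\fp_J,(T_q,t_q)_{q\in Q^-})$.
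By Lemma \ref{lemma:count}, its rank is one.
\end{proof}

\end{document}
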